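\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ind}{\mathbf 1}

\title{Reputation for Quality without a Markov Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study existence of Markov perfect equilibrium in the reputation-for-quality model of Board and Meyer-ter-Vehn. Existence is known for perfectly revealing signals and, for a class of imperfect signals, at low investment costs. We show that it fails in general. With one imperfect good-news signal, an open set of primitives admits no Markov equilibrium, even with mixing and arbitrary measurable beliefs. The obstruction is the meaning of silence. If the likelihood ratio of a signal is atomless and silence is informative, an equilibrium exists for all costs, discount rates and obsolescence rates exactly when silence is good news. A two-signal example shows that the restriction on atoms cannot be dropped. The counterexamples use a large finite discount rate; the existence theorem holds at every discount rate.
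\end{abstract}

\section{Introduction}\label{sec:introduction}

A firm that invests in quality is rewarded when the market notices. Between pieces of news, its reputation moves in a direction that depends on how much the market believes it invests. That direction affects the value of the next piece of news, and hence the return to investing. We ask whether beliefs and incentives can always be reconciled by a rule that depends on current reputation alone.

We use the model of \citet{BM2013}. Quality is high or low and becomes obsolete at Poisson times. The firm's hidden investment determines the probability that the replacement is of high quality. The market sees Poisson signals and pays the firm its reputation, the probability of high quality. Board and Meyer-ter-Vehn characterise Markov perfect equilibria when signals reveal quality. For a class of imperfect signals they construct an equilibrium when investment is sufficiently cheap. These results leave open whether the model has a Markov equilibrium in general.

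Our first result answers this question in the negative. Suppose that signals arrive more often under high quality, so that silence is bad news. If obsolescence is fast enough for believed investment to raise reputation, a sufficiently impatient firm faces an interval of costs at which no Markov equilibrium exists (Theorem~\ref{thm:none}). One good-news signal suffices. When its likelihood ratio is at most two, the failure extends to all but one of the normalised costs at which investment is worthwhile (Corollary~\ref{cor:single}).

The difficulty arises where the firm should start to invest. Below that point reputation falls, and above it reputation rises. Being expected to invest therefore makes silence more valuable, which weakens the incentive to generate news. Over a thin band of reputations, expected investment makes shirking optimal and expected shirking makes investment optimal. Mixing is the usual remedy, but a path on which the firm mixes cannot join a path on which it invests fully.

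Our second result identifies the other side of the boundary. If silence is good news and the likelihood ratio of a signal is atomless, a Markov equilibrium exists for every cost, discount rate and obsolescence rate (Theorem~\ref{thm:exist}). No public randomisation is used. For atomless signals with informative silence, the two theorems give a necessary and sufficient condition for existence at all parameters. With atoms, existence can fail even when silence is good news (Proposition~\ref{prop:atoms}).

The method comes from \citet{LSL2026}, who construct equilibria in a different reputation game. They confine the undetermined behaviour to a thin band of beliefs. They control its effects by measuring time along a silence path in units of belief, which also permits weak-star limits of strategies. In their construction silence always moves belief in one direction. Here the direction depends on the assessed strategy. We use the thin band to isolate the feedback that destroys equilibrium, and the change of variable to construct an equilibrium when that feedback has the opposite sign.

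Section~\ref{sec:literature} discusses earlier work. Sections~\ref{sec:model} and~\ref{sec:benchmark} present the game and a benchmark. Sections~\ref{sec:none} and~\ref{sec:exist} state the results, Section~\ref{sec:discussion} interprets them, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendices A--C.

\section{Related literature}\label{sec:literature}

The closest work is \citet{BM2013}. We use their model and their representation of the value of quality as a discounted stream of reputational dividends. Their equilibrium for imperfect signals has investment below a cutoff and shirking above it, and is obtained by making cost small with the other primitives fixed. The working paper \citep{BM2010} considers several kinds of signal, also at low cost. Our counterexamples concern intermediate costs and do not conflict with these results. To our knowledge, neither a nonexistence result nor an existence theorem covering all costs was available for imperfect Poisson signals.

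The model underlies work on certification \citep{MSV2018}, promotion \citep{Hauser2024}, and exit \citep{BM2022}. These papers change the firm's actions or information. We keep the original game.

\citet{LSL2026} study a firm with a permanent type whose price is revised at Poisson opportunities. They combine a large-discount expansion with an occupation bound derived from the nonzero speed of belief. We borrow both devices. Their assessed action changes the informativeness of a purchase, and their feedback through values is of lower order. Our assessed action changes only the drift, and the feedback through values decides existence. We do not invoke their theorems.

With Brownian signals, \citet{FS2011} obtain a unique equilibrium that is Markov in reputation, under conditions on the stage game. \citet{Levy2013} and \citet{LM2015} construct discounted stochastic games without stationary equilibria. \citet{NR1992} obtain existence with public correlation through weak-star compactness. Our counterexample has one long-lived player, a one-dimensional state and linear payoffs.

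Three further ideas are taken from elsewhere. The treatment of discontinuous belief dynamics follows the spirit of \citet{KR2011}. The grid in Appendix~\ref{app:exist} is the upwind Markov-chain approximation described by \citet{KD2001}. The argument that mixing cannot join full investment is analogous to junction conditions for singular controls \citep{MP1971}.

\section{The model}\label{sec:model}
\subsection{The firm and the signals}

Time is continuous. The firm knows its quality $\theta_t\in\{L,H\}$ and privately chooses investment $a_t\in[0,1]$ at flow cost $ca_t$, where $c>0$. Technology shocks arrive at rate $\lambda>0$. At a shock, quality becomes $H$ with probability $a_t$ and $L$ otherwise. Flow revenue equals the public probability $x_t$ of high quality. The discount rate is $r>0$.

Public signals form a marked Poisson process. We label a signal by its likelihood ratio $\ell\in(0,\infty)$. The intensity measures under low and high quality are
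\[
 \nu_L(d\ell)=\nu(d\ell),\qquad \nu_H(d\ell)=\ell\,\nu(d\ell).
\]
Their total masses $\mu_L,\mu_H$ are positive and finite, and $\nu(\{1\})=0$. Put
\[
 \sigma=\nu_H-\nu_L,\qquad \mu=\mu_H-\mu_L.
\]
Silence is bad news if $\mu>0$ and good news if $\mu<0$. The \emph{single-signal model} of \citet{BM2013} is the case in which $\nu$ is concentrated at $\ell=\mu_H/\mu_L$.

\subsection{Public information and reputation}

If the market expects investment $a$, Bayes' rule gives the signal update and the silence drift
\begin{equation}\label{eq:filter}
 j_\ell(x)=\frac{\ell x}{1-x+\ell x},\qquad
 d(x,a)=\lambda(a-x)-\mu x(1-x).
\end{equation}
A \emph{Markov assessment} consists of a Borel function $\alpha:[0,1]\to[0,1]$ and a jointly Borel family of silence paths $\phi_t(x)\in[0,1]$ satisfying
\begin{equation}\label{eq:flow}
 \phi_t(x)=x+\int_0^t d\bigl(\phi_s(x),\alpha(\phi_s(x))\bigr)\,ds,
 \qquad \phi_{t+s}=\phi_t\circ\phi_s.
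\end{equation}
The second condition says that the future of reputation depends only on its current level. We do not require the differential equation to have a unique solution, nor $\alpha$ to be piecewise continuous. The class includes the admissible beliefs of \citet{BM2013}, which have finitely many cutoffs.

\subsection{Values and equilibrium}

Fix an assessment. Write $\rho_\theta=r+\lambda+\mu_\theta$ and consider
\begin{align}
 V_\theta(x)&=\int_0^\infty e^{-\rho_\theta t}R_\theta(\phi_t(x))\,dt,\label{eq:bellman}\\
 R_\theta(x)&=x+\max\{\lambda V_L(x),\lambda V_H(x)-c\}+J_\theta(x),\qquad
 J_\theta(x)=\int V_\theta(j_\ell(x))\,\nu_\theta(d\ell).\notag
\end{align}
The right side is a contraction on pairs of bounded Borel functions, with modulus $\max_\theta(\lambda+\mu_\theta)/\rho_\theta$. Its fixed point is Lipschitz along each silence path and satisfies there, for almost every $t$,
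\begin{equation}\label{eq:ode}
 \dot V_\theta=\rho_\theta V_\theta-R_\theta.
\end{equation}
Conversely, a bounded Borel function that is absolutely continuous along every silence path and satisfies \eqref{eq:ode} solves \eqref{eq:bellman}.

Let $D=V_H-V_L$ be the value of quality. Under any investment strategy, accumulated discounted profit plus $e^{-rt}V_{\theta_t}(x_t)$ has drift
\[
 -e^{-rt}\{(\lambda D-c)^+-a_t(\lambda D-c)\}.
\]
Thus $V_\theta$ is the firm's value, and a strategy is optimal exactly when $a_t\in B(D(x_t))$ almost surely for almost every $t$, where
\[
 B(D)=\operatorname*{arg\,max}_{a\in[0,1]}\ a(\lambda D-c).
\]

A \emph{Markov equilibrium} is a Markov assessment with $\alpha(x)\in B(D(x))$ for every $x$. Our nonexistence proofs use this inclusion only at almost every time along each silence path. Since $B(D)$ is convex and common to both qualities, they also exclude equilibria in which investment depends on quality and $\alpha$ is its public expectation.

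\section{The impatient benchmark}\label{sec:benchmark}

Define
\[
 G(x)=\int\{j_\ell(x)-x\}\,\sigma(d\ell)
 =\int\frac{(\ell-1)^2x(1-x)}{1-x+\ell x}\,\nu(d\ell).
\]
This is the rate at which high quality raises expected reputation, relative to low quality. Each function $(\ell-1)j_\ell$ is strictly concave, and $j_\ell'(x)\leq1/\{4x(1-x)\}$. Hence $G$ is continuous, strictly concave, zero at both endpoints, and $C^1$ in the interior. Let $G^*=G(x^*)$ be its maximum.

Write cost as $c=\lambda\gamma/r^2$. Lemma~\ref{lem:expansion} shows that $r^2D\to G$ as $r\to\infty$, uniformly over reputations and assessments. If $\gamma>G^*$, shirking everywhere is therefore an equilibrium for large $r$.

If $0<\gamma<G^*$, let $y<z$ be the two solutions of $G(x)=\gamma$. Apart from shrinking neighbourhoods of these points, the firm must invest fully on $(y,z)$ and shirk elsewhere. The question is whether behaviour can be completed inside those neighbourhoods.

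Call $\gamma$ \emph{nonresonant} if $\nu$ has no atom at the likelihood ratio $\ell$ solving $j_\ell(y)=z$. This ratio decreases continuously and strictly from infinity to one as $\gamma$ rises. At most countably many levels are resonant, and none is resonant if $\nu$ is atomless.

\section{Nonexistence when silence is bad news}\label{sec:none}

\begin{theorem}\label{thm:none}
Fix $\nu$, $\lambda$ and a nonresonant $\gamma\in(0,G^*)$. Suppose that
\begin{equation}\label{eq:condition}
 \mu y<\lambda\qquad\text{and}\qquad G'(y)<\mu.
\end{equation}
There are $\bar r<\infty$ and $\varepsilon>0$ such that no Markov equilibrium exists whenever $r>\bar r$ and $|r^2c/\lambda-\gamma|<\varepsilon$.

If $\mu>0$ and $\lambda>\mu x^*$, condition \eqref{eq:condition} holds for every $\gamma<G^*$ sufficiently close to $G^*$.
\end{theorem}

\begin{corollary}\label{cor:single}
Consider the single-signal model with $\ell=\mu_H/\mu_L>1$. Then $G^*=\mu(\sqrt\ell-1)/(\sqrt\ell+1)$, and the following statements hold.
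\begin{enumerate}[label=(\roman*)]
\item If $\ell\leq2$ and $\lambda\geq\mu/2$, the conclusion of Theorem~\ref{thm:none} holds for every $\gamma\in(0,G^*)$ other than $\mu(\ell-1)/\{2(\ell+1)\}$.
\item For every $\ell>1$, some vector $(\lambda,\mu_L,\mu_H,r,c)$ with this likelihood ratio has an open neighbourhood in which no Markov equilibrium exists.
\end{enumerate}
\end{corollary}

For example, take $\lambda=\mu_L=1$, $\mu_H=2$ and $c=1/(10r^2)$. This economy has no Markov equilibrium for any sufficiently large $r$.

The proof examines a band of width of order $1/r$ around $y$. Put
\[
 g=G'(y),\qquad p=d(y,1),\qquad q=-d(y,0).
\]
Under \eqref{eq:condition}, all three are positive. Let $\eta$ denote position in the band, magnified by $r$. If reputation moves at constant speed $v$, the rescaled gain from investment is approximately
\[
 g\eta+(g-\mu)v.
\]
The term $gv$ reflects motion towards reputations with a larger dividend. The term $-\mu v$ reflects the value of silence, which high quality makes less likely.

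Full investment thus requires $g\eta\geq(\mu-g)p$, whereas shirking requires $g\eta\leq-(\mu-g)q$. When $g<\mu$, the two regions leave a gap. Lemma~\ref{lem:three} shows that all other Markov behaviour covers only the limiting point $\eta=0$.

The discount rate is taken large after $\gamma$ has been fixed. The theorem does not describe the limit of vanishing cost at a fixed discount rate.

\section{Existence when silence is good news}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Suppose that $\mu<0$ and $\nu$ is atomless. For all $\lambda,r,c>0$ there is a Markov equilibrium, and its values $V_L,V_H$ are nondecreasing in reputation.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Suppose that $\nu$ is atomless and $\mu\neq0$. A Markov equilibrium exists for all $\lambda,r,c>0$ if and only if $\mu<0$.
\end{corollary}

The corollary follows directly from Theorems~\ref{thm:none} and~\ref{thm:exist}.

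The construction begins with equilibria on a finite grid of reputations. Their values are monotone and have a convergent subsequence. The main danger is that the grid process waits for a positive time near one reputation and then moves on. In the limit, one reputation would have two different futures. When $\mu<0$, such a delay turns the incentive against the action needed to continue in the same direction. Once delays are excluded, the limiting values determine how much time is spent on each interval of reputations. This time measure defines the silence paths and the investment rule.

\subsection{The role of atoms}

Values can jump at a reputation from which paths diverge. An atomless signal lands on such a point with probability zero. With atoms, equilibrium incentives can draw a rest point to the place from which a signal lands on the jump.

\begin{proposition}\label{prop:atoms}
There is a two-signal economy with $\mu<0$ such that, for every sufficiently large $r$, no Markov equilibrium exists on an open interval of costs.
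\end{proposition}

\section{Economic interpretation}\label{sec:discussion}
\subsection{The sign of the feedback}

Believed investment raises the value of remaining at the current reputation without news. If high quality makes news more frequent, this lowers the value of quality. Actual and believed investment are then local substitutes, and a cutoff from shirking to investment can defeat itself. If high quality makes silence more frequent, they are local complements and the cutoff supports itself. Corollary~\ref{cor:dichotomy} shows that, for atomless signals with informative silence, this sign alone determines whether existence is guaranteed.

The distinction also matters for computation. The grid game of Appendix~\ref{app:exist} has an equilibrium for either sign of $\mu$. Finding equilibria on successively finer grids is therefore not evidence that the continuous model has a Markov equilibrium.

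\subsection{The scope of the results}

The counterexamples require discounting to be fast relative to obsolescence and signal arrivals, and we give no numerical value for $\bar r$. They exclude beliefs that are Markov in reputation. They do not exclude equilibria that use further history or public randomisation.

The equilibrium in Theorem~\ref{thm:exist} may have infinitely many cutoffs, and its silence paths are part of its specification. Two cases remain undecided by our arguments: atomless signals with $\mu=0$, and a single imperfect bad-news signal at intermediate costs.

\section{Conclusion}\label{sec:conclusion}

The reputation-for-quality model need not have a Markov equilibrium. The failure occurs with one good-news signal, persists on an open set of primitives, and is not repaired by mixing or irregular beliefs. For atomless signals with informative silence, existence at all parameters is equivalent to silence being good news. Applications with imperfect good news must therefore verify existence at their own parameters or allow a richer public state.

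\appendix

\section{Silence paths and values at large discount rates}\label{app:values}

Put $K=\lambda+|\mu|+\mu_L+\mu_H$, so that $|d|\leq K$.

\begin{lemma}\label{lem:monotone}
Every silence path of a Markov assessment is monotone.
\end{lemma}
\begin{proof}
Suppose that a path takes the same value at times $t_1<t_2$. By \eqref{eq:flow} it is periodic from $t_1$ onward. On the two sides of a maximiser, the intermediate value theorem gives arbitrarily close distinct times with equal values. The periodic part therefore has arbitrarily small periods and is constant. Thus the path is injective until it becomes constant, and continuity gives monotonicity.
\end{proof}

Consider a sequence of assessments with $r\to\infty$ and $\gamma_r:=r^2c/\lambda\to\gamma<\infty$. Use the time variable $s=rt$ and write $x_s=\phi_{s/r}(x)$. Define the average speed and the rescaled incentive by
\begin{align}
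 u(x)&=r^2\int_0^\infty e^{-rt}\{\phi_t(x)-x\}\,dt
      =\int_0^\infty e^{-s}d(x_s,\alpha(x_s))\,ds,\label{eq:u}\\
 E(x)&=r^3\{D(x)-c/\lambda\}.\notag
\end{align}
Then $|u|\leq K$, and $u(x_s)$ is continuous in $s$.

\begin{lemma}\label{lem:expansion}
Uniformly in $x$ and in the assessment, $r^2D=G+o(1)$. There are bounded Borel functions $\psi$ such that
\begin{align}
 E(x)&=\int_0^\infty e^{-s}\psi(x_s)\,ds,\label{eq:E}\\
 \psi(x)&=r\{G(x)-\gamma_r\}-\mu u(x)+\int u(j_\ell(x))\,\sigma(d\ell)+k(x)+o(1),\label{eq:psi}
\end{align}
with a uniform remainder. The function $k$ is continuous and depends only on $\nu$ and $\lambda$.
\end{lemma}
\begin{proof}
Under any strategy, the expected absolute change in reputation by time $t$ is at most $Kt$. Costs are nonnegative and shirking is feasible. Hence $|V_\theta(x)-x/r|\leq K/r^2$.

Rewrite \eqref{eq:ode} as $\dot V_\theta=rV_\theta-x-Q_\theta$, where
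\[
 Q_\theta=\lambda(V_L-V_\theta)+(\lambda D-c)^++N_\theta,\qquad
 N_\theta(x)=\int\{V_\theta(j_\ell(x))-V_\theta(x)\}\,\nu_\theta(d\ell).
\]
The first bound gives $Q_\theta=h_\theta/r+O(r^{-2})$, with $h_\theta(x)=\int\{j_\ell(x)-x\}\nu_\theta(d\ell)$. This function is uniformly continuous. Integrating along the silence path yields
\begin{equation}\label{eq:V2}
 r^2V_\theta(x)=rx+u(x)+h_\theta(x)+o(1).
\end{equation}
Since $h_H-h_L=G$, the first assertion follows.

Subtracting the two value equations gives $\dot D=rD-(N_H-N_L-\lambda D)$. Thus \eqref{eq:E} holds with
\[
 \psi=r^2(N_H-N_L-\lambda D)-r\gamma_r.
\]
Substitution of \eqref{eq:V2} gives \eqref{eq:psi} with
\[
 k=\int(h_H\circ j_\ell-h_H)\,d\nu_H-\int(h_L\circ j_\ell-h_L)\,d\nu_L-\lambda G.\qedhere
\]
\end{proof}

By \eqref{eq:E}, $E(x_s)$ is Lipschitz in $s$, with derivative $E-\psi$ almost everywhere. The derivative of a Lipschitz function vanishes almost everywhere on a level set. In an equilibrium, therefore,
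\begin{equation}\label{eq:mix}
 0<\alpha(x_s)<1\quad\Longrightarrow\quad E(x_s)=\psi(x_s)=0
 \qquad\text{for almost every }s.
\end{equation}

\section{The thin band and proofs of nonexistence}\label{app:none}

Suppose now that the assessments in the sequence are equilibria and that $\gamma\in(0,G^*)$ is nonresonant. Superscripts $r$ index states along the sequence. We pass to subsequences without changing notation.

\subsection{The local incentive}

On each compact subset of $[0,1]\setminus\{y,z\}$, Lemma~\ref{lem:expansion} makes $\ind_{(y,z)}$ the unique best reply for large $r$. Speeds are bounded, so \eqref{eq:u} gives
\begin{equation}\label{eq:dstar}
 u(x)\longrightarrow d^*(x):=d\bigl(x,\ind_{(y,z)}(x)\bigr)
\end{equation}
uniformly on such sets.

Nonresonance and $\nu(\{1\})=0$ imply $j_\ell(y)\notin\{y,z\}$ for $\nu$-almost every $\ell$. Define
\[
 k_y=k(y)+\int d^*(j_\ell(y))\,\sigma(d\ell),\qquad
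 \eta(x)=\frac{r\{G(x)-\gamma_r\}+k_y}{g}.
\]
By \eqref{eq:psi} and dominated convergence,
\begin{equation}\label{eq:local}
 \psi(x^r)=g\eta(x^r)-\mu u(x^r)+o(1)
 \qquad\text{whenever }x^r\to y.
\end{equation}
Moreover, $\psi-g\eta$ is bounded uniformly in $r$ and $x$. Behaviour outside the band thus enters its incentive only through the constant $k_y$.

\begin{lemma}\label{lem:three}
Suppose that $p>0$, $q>0$ and $g>-\mu$. If $x^r\to y$, $\eta(x^r)\to\bar\eta\in\mathbb R$ and $u(x^r)\to\bar u$, then one of the following holds:
\begin{enumerate}
\item[(W)] $\bar u=p$ and $g\bar\eta\geq(\mu-g)p$;
\item[(S)] $\bar u=-q$ and $g\bar\eta\leq-(\mu-g)q$;
\item[(R)] $\bar u=0$ and $\bar\eta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a compact neighbourhood $I\subset(0,1)$ of $y$ on which $G'>0$ and $d(\cdot,0)<0<d(\cdot,1)$. By Lemma~\ref{lem:monotone}, we may assume that the paths from $x^r$ are all nondecreasing or all nonincreasing. Consider the first case. Write $\eta_s,u_s,E_s,\psi_s$ for the values along the path, and let $T_r\leq\infty$ be its exit time from $I$.

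We begin with a calculation. Suppose that states $\hat x^r\to y$ have bounded $\eta(\hat x^r)$ and are followed by $\alpha=1$ almost everywhere until exit from $I$. The exit time tends to infinity in the variable $s$. On bounded intervals of $s$, the path from $\hat x^r$ therefore has $u=p+o(1)$ and $\eta=\eta(\hat x^r)+ps+o(1)$.

Because $G$ is bounded and Lipschitz near $y$, we have $|\psi|\leq C(1+s)$ along that entire path. Dominated convergence in \eqref{eq:E}, together with \eqref{eq:local}, gives
\begin{equation}\label{eq:pure}
 u(\hat x^r)=p+o(1),\qquad
 E(\hat x^r)=g\eta(\hat x^r)+(g-\mu)p+o(1).
\end{equation}

Return to the path from $x^r$. Its speed is nonnegative, so $\alpha>0$ at almost every $s<T_r$. Obedience and continuity give $E_s\geq0$ for all $s<T_r$. Put
\[
 \mathcal M_r=\{s<T_r:E_s=\psi_s=0\}.
\]
By \eqref{eq:mix}, $\alpha=1$ at almost every other time before $T_r$. On $\mathcal M_r$, the coordinate $\eta_s$ is uniformly bounded because $\psi_s=0$. The corresponding states converge uniformly to $y$, and
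\begin{equation}\label{eq:singular}
 \sup_{s\in\mathcal M_r}|g\eta_s-\mu u_s|=o(1).
\end{equation}
Along a subsequence, one of three cases applies.

\emph{The set $\mathcal M_r$ is null.} Equation~\eqref{eq:pure} and $E(x^r)\geq0$ give (W).

\emph{It has positive measure and a finite essential supremum.} Let $\hat x^r$ be the state at that time. It converges to $y$ and has bounded $\eta$. Continuity along the path gives $E(\hat x^r)=0$ and $g\eta(\hat x^r)=\mu u(\hat x^r)+o(1)$. Investment is subsequently full until exit from $I$. Equation~\eqref{eq:pure} then gives $E(\hat x^r)=gp+o(1)$, a contradiction.

\emph{Its essential supremum is infinite.} The path stays in $I$ and converges to some $x_\infty$. By \eqref{eq:u},
\[
 0\leq u_s\leq r(x_\infty-x_s).
\]
For each fixed $r$, the right side tends to zero as $s\to\infty$. Equation~\eqref{eq:singular} implies $\eta(x_\infty)=o(1)$. Thus $\bar\eta\leq0$, the coordinate $\eta$ is bounded along the whole path, and $G'/g\to1$ uniformly there. Uniformly in $s$,
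\[
 \eta_s\leq\min\{\bar\eta+2Ks,0\}+o(1),\qquad
 0\leq u_s\leq-\eta_s+o(1).
\]
Put $g_0=g-\max\{-\mu,0\}>0$. These inequalities and \eqref{eq:local} give $\psi_s\leq g_0\eta_s+o(1)$. Consequently,
\[
 0\leq\limsup E(x^r)\leq g_0\int_0^\infty e^{-s}\min\{\bar\eta+2Ks,0\}\,ds.
\]
This forces $\bar\eta=0$, and the bound on $u_0$ gives $\bar u=0$. Thus (R) holds.

For nonincreasing paths, $\alpha<1$ almost everywhere and $E_s\leq0$ before exit. Replace full investment by shirking and $p$ by $-q$ in \eqref{eq:pure}. The first case gives (S). The second gives the contradiction $0=-gq+o(1)$. In the third, the inequalities reverse: $0\geq u_s\geq-\eta_s+o(1)$ and $\psi_s\geq g_0\eta_s+o(1)$. They again give (R).
\end{proof}

\subsection{Silence as bad news}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
If the conclusion fails, there is a sequence of equilibria with $r\to\infty$ and $\gamma_r\to\gamma$. Condition~\eqref{eq:condition} gives $0<g<\mu$ and
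\[
 p=(1-y)(\lambda-\mu y)>0,\qquad q=\lambda y+\mu y(1-y)>0.
\]
Since $G'(y)>0$, we can choose $x^r\to y$ with
\[
 \eta(x^r)=\frac{(\mu-g)p}{2g}>0.
\]
Along a subsequence $u(x^r)$ converges. The displayed value is too small for (W), and its positive sign excludes (S) and (R). This contradicts Lemma~\ref{lem:three}.

The last assertion follows because $y\uparrow x^*$ and $G'(y)\downarrow0$ as $\gamma\uparrow G^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Here $G=\mu(j_\ell-x)$ and $x^*=1/(1+\sqrt\ell)<1/2$, which gives the stated $G^*$. The identity $j_\ell(1-j_\ell(x))=1-x$ implies $z=1-j_\ell(y)$. Resonance therefore means $j_\ell(y)=1/2$, which is the excluded level. Also $G'(y)<\mu(\ell-1)$. The assumptions of (i) thus imply \eqref{eq:condition}.

For (ii), choose $\lambda>\mu x^*$ and a nonresonant $\gamma$ satisfying \eqref{eq:condition}. Allow $(\lambda,\mu_L,\mu_H)$ to converge to the chosen values along the sequence of equilibria, and define $\eta$ using the current economy's $G$. The functions $j_\ell,d,h_\theta,G,k$ are jointly smooth in reputation and these primitives. The single successor $j_\ell(y)$ stays away from $y$ and $z$. All estimates above are therefore unchanged. The contradiction excludes equilibrium for all large $r$ and all $(\lambda,\mu_L,\mu_H,r^2c/\lambda)$ in a fixed neighbourhood of the chosen values.
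\end{proof}

\subsection{Two signals}

\begin{proof}[Proof of Proposition~\ref{prop:atoms}]
Take $\lambda=1$ and let $\nu$ have mass $2\omega$ at $1/2$ and mass $1/2$ at $3$. Then $\mu=1-\omega$ and
\[
 G(x)=\omega\{x-j_{1/2}(x)\}+j_3(x)-x.
\]
Choose the unique $\gamma$ for which $j_2(y)=z$, equivalently $j_{1/2}(z)=y$. This level is nonresonant because $2$ is not an atom. By uniqueness, $y$ and $z$ depend continuously on $\omega$. Put
\[
 h=-\frac{G'(z)}{j_{1/2}'(z)}>0,\qquad
 b=\omega-h\left(1+\frac{|\mu|}{g}\right).
\]
At $\omega=1$ we have $h=1-j_3'(z)/j_{1/2}'(z)<1$. Fix $\omega>1$ close enough to one that $b>0$ and $|\mu|<\min\{g,1\}$. Then $\mu<0$ and $d(\cdot,0)<0<d(\cdot,1)$ on $(0,1)$, so Lemma~\ref{lem:three} applies.

Suppose that equilibria exist along a sequence with $r\to\infty$ and $r(\gamma_r-\gamma)\to\beta$. The path from $(y+z)/2$ starts upward and is therefore nondecreasing. It cannot converge in the region of forced investment or enter the region of forced shirking. Its limit tends to $z$ as $r\to\infty$.

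Along this path $\alpha>0$ almost everywhere. Since the path converges, $\alpha<1$ on a set of times of positive measure beyond every date. Equations \eqref{eq:mix} and \eqref{eq:u} now give states $\hat x^r\to z$ with $\psi(\hat x^r)=0$ and $u(\hat x^r)\to0$.

Put $x^r=j_{1/2}(\hat x^r)$ and $k_z=k(z)+d^*(j_3(z))$. By \eqref{eq:psi} and \eqref{eq:dstar},
\[
 0=r\{G(\hat x^r)-\gamma\}-\beta-\omega u(x^r)+k_z+o(1).
\]
Hence $\hat x^r-z$ and $x^r-y$ are $O(1/r)$. Along a subsequence, let $r(x^r-y)\to\xi$ and $u(x^r)\to\bar u$. Then $\bar\eta=\xi+(k_y-\beta)/g$, and $r\{G(\hat x^r)-\gamma\}\to-h\xi$. It follows that
\begin{equation}\label{eq:gap}
 h\bar\eta+\omega\bar u=k_z+\frac{hk_y}{g}-\beta\left(1+\frac hg\right).
\end{equation}

By Lemma~\ref{lem:three}, the left side is at least $pb$, at most $-qb$, or zero. The constants $k_y,k_z$ do not depend on $\beta$. Choose a nondegenerate compact interval of $\beta$ on which the right side lies in $(0,pb)$. For all sufficiently large $r$, no cost with $r(\gamma_r-\gamma)$ in that interval admits an equilibrium.
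\end{proof}

\section{Grid equilibria and the proof of existence}\label{app:exist}

Fix $\lambda,r,c$. The first subsection applies to every signal structure. Thereafter we assume that $\nu$ is atomless and $\mu<0$. Inequalities between vectors are componentwise.

\subsection{The grid game}

Let $x_i=i/n$ for $i=0,\ldots,n$. Given actions $(a_i)$, put $d_i=d(x_i,a_i)$ and let $d_i^\pm\geq0$ be its positive and negative parts. The drift at each endpoint is zero or points inward. Extend grid functions by $V^n(x)=V^n(\lfloor nx\rfloor)$, and define $R^n_\theta$ and $J^n_\theta$ from $V^n$ as in \eqref{eq:bellman}. Consider
\begin{align}
 F^n_\theta(i)&:=\rho_\theta V^n_\theta(i)-R^n_\theta(x_i)\notag\\
 &=nd_i^+\{V^n_\theta(i+1)-V^n_\theta(i)\}
 +nd_i^-\{V^n_\theta(i-1)-V^n_\theta(i)\}.\label{eq:grid}
\end{align}
With $\Lambda=2nK$, this is equivalent to
\[
 (\rho_\theta+\Lambda)V^n_\theta(i)=R^n_\theta(x_i)
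 +(\Lambda-n|d_i|)V^n_\theta(i)+nd_i^+V^n_\theta(i+1)+nd_i^-V^n_\theta(i-1).
\]
The associated operator is a contraction and preserves the range $[0,1/r]$. It also preserves nondecreasing functions, because $R^n_\theta$ is then nondecreasing and $\Lambda\geq nd_i^++nd_{i+1}^-$. Its unique fixed point is therefore nondecreasing and depends continuously on $(a_i)$. Kakutani's theorem gives actions with
\[
 a_i\in B\bigl(V^n_H(i)-V^n_L(i)\bigr)\qquad\text{for all }i.
\]

Fix such a solution for each $n$. By monotonicity, both components of $F^n(i)$ have the weak sign of $d_i$, and they vanish if $d_i=0$. If $d_i\neq0$, put $\tau_i=1/(n|d_i|)$ and let $i'$ be the neighbour in the direction of $d_i$. Then
\begin{equation}\label{eq:step}
 V^n(i')-V^n(i)=\tau_iF^n(i),\qquad x_{i'}-x_i=\tau_id_i.
\end{equation}

\subsection{Limiting values}

By Helly's theorem, along a subsequence $V^n$ converges pointwise to a nondecreasing $V=(V_L,V_H)$. For interior $x$, the map $\ell\mapsto j_\ell(x)$ is injective. Since $\nu$ is atomless, $j_\ell(x)$ is a continuity point of $V$ for $\nu$-almost every $\ell$. Dominated convergence shows that $J_\theta$ is continuous on $(0,1)$ and that $J^n_\theta\to J_\theta$ locally uniformly there. The function $J_\theta$ is nondecreasing, and its interior values are unaffected by changing $V$ at countably many points.

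For $x\in(0,1)$ and $v\in\mathbb R^2$, define
\[
 F_\theta(x,v)=\rho_\theta v_\theta-x-\max\{\lambda v_L,\lambda v_H-c\}-J_\theta(x),
 \qquad f=F_H+F_L.
\]
Then $F^n(i)=F(x_i,V^n(i))+o(1)$, locally uniformly in $x_i\in(0,1)$.

Call $(x,v)$ a \emph{limit pair} if it is a subsequential limit of pairs $(x_i,V^n(i))$. Every limit pair satisfies $V(x-)\leq v\leq V(x+)$, and $(x,V(x\pm))$ are limit pairs. At a limit pair $F_HF_L\geq0$, so both components have the weak sign of $f$. We abbreviate $f(x,V(x\pm))$ by $f(x\pm)$, and similarly for other functions of $(x,v)$.

We will use the comparison
\begin{equation}\label{eq:comparison}
 F(x,v)\geq0\geq F(x,v')\quad\Longrightarrow\quad v\geq v'.
\end{equation}
Indeed, if $m=\max_\theta(v'_\theta-v_\theta)>0$, a maximising component has $F_\theta(x,v')-F_\theta(x,v)\geq(\rho_\theta-\lambda)m>0$.

\begin{lemma}\label{lem:passage}
Let $(x,v)$ be an interior limit pair. If $d(x,a)>0$ for every $a\in B(v_H-v_L)$, then $V(x+)=v$ and $f(x,v)>0$. If every such drift is negative, then $V(x-)=v$ and $f(x,v)<0$. In particular, if $f(x,v)=0$, some best reply gives zero drift.
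\end{lemma}
\begin{proof}
In the first case, upper hemicontinuity of $B$ gives a neighbourhood of $(x,v)$ in which every best reply has drift at least some $\delta>0$. There \eqref{eq:step} bounds each upward increment of $V^n$ by $C/n$. Induction from the approximating grid points keeps the pairs in this neighbourhood over a fixed interval to the right. Thus $|V(x+h)-v|\leq Ch$ and $F(x+h,V(x+h))\geq0$ for small $h>0$. In particular, $V(x+)=v$ and $F(x,v)\geq0$.

Suppose that $F(x,v)=0$. Continuity of $F$ and \eqref{eq:step} improve the bound to $|V(x+h)-v|=o(h)$. Since $J_\theta$ is nondecreasing,
\[
 F_\theta(x+h,V(x+h))\leq-h+o(h)<0,
\]
a contradiction.

In the second case the same induction runs to the left. If $F(x,v)=0$, it gives $F_\theta(x-h,V(x-h))\geq h+o(h)$, although this quantity must be nonpositive. The final assertion follows because best replies form an interval and $d$ is affine in the action.
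\end{proof}

\subsection{No delay at a jump}

\begin{lemma}\label{lem:delay}
If $x\in(0,1)$ and $V(x-)\neq V(x+)$, then $f(x-)\leq0\leq f(x+)$.
\end{lemma}
\begin{proof}
Suppose that $f(x-)>0$. If a limit pair $(x,v)$ had $f(x,v)\leq0$, then \eqref{eq:comparison} would give $v\leq V(x-)$ and hence $v=V(x-)$, a contradiction.

By compactness, there are $\delta>0$ and a neighbourhood of $x$ in which $F^n_H(i)+F^n_L(i)\geq\delta$ for all large $n$. All drifts there are positive. Summing \eqref{eq:step} over this neighbourhood gives
\begin{equation}\label{eq:time}
 \sum_i\tau_i\leq T:=\frac{2}{r\delta}.
\end{equation}

Say that a property holds \emph{just left} of $x$ if, for some $\varepsilon>0$, it holds on each compact subset of $(x-\varepsilon,x)$ at all grid points for large $n$. Define \emph{just right} similarly.

If $a_i$ equals a constant $a$ just left or just right of $x$, then $d(x,a)>0$. Otherwise $0<d_i\leq C|x_i-x|$ there, and the harmonic sum contradicts \eqref{eq:time}. In particular,
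\begin{equation}\label{eq:noshirk}
 \text{$a_i=0$ cannot hold just left or just right of $x$.}
\end{equation}
For it would make every action give positive drift at $x$. Lemma~\ref{lem:passage}, applied to $(x,V(x-))$, would then exclude the jump.

Put $w(v)=v_H-v_L-c/\lambda$ and
\[
 \chi(x,v)=F_H-F_L=\rho_L(v_H-v_L)+\mu v_H-J_H(x)+J_L(x).
\]
With $w_i=w(V^n(i))$ and $\chi_i=F^n_H(i)-F^n_L(i)$, equation~\eqref{eq:step} gives
\begin{equation}\label{eq:w}
 w_{i+1}-w_i=\tau_i\chi_i,\qquad \tau_i\geq\frac1{nK}.
\end{equation}

If $w(x-)>0$, then $a_i=1$ just left of $x$, so $d(x,1)>0$ and Lemma~\ref{lem:passage} again excludes the jump. The case $w(x-)<0$ contradicts \eqref{eq:noshirk}. Hence $w(x-)=0$.

Next, $\chi(x-)\leq0$. Otherwise \eqref{eq:w} makes $w$ increase with slope bounded away from zero just left of $x$. Since its limit is zero, $w_i<0$ just left of $x$, contradicting \eqref{eq:noshirk}.

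We now follow the grid across the jump. For $|x_i-x|\leq\varepsilon$, continuity of $J$ gives
\[
 \chi_i=\chi(x-)+\rho_Lw_i+\mu\{V^n_H(i)-V_H(x-)\}+o(1),
\]
where the remainder vanishes uniformly as $n\to\infty$ and then $\varepsilon\to0$. Because $\mu<0$ and $V^n_H$ is nondecreasing, it follows that $\chi_i\leq\rho_L(w_i+\zeta)$, with $\zeta\geq0$ tending to zero in the same limit. By \eqref{eq:w},
\[
 w_{i+1}^++\zeta\leq(1+\rho_L\tau_i)(w_i^++\zeta).
\]
The product of these factors is at most $e^{\rho_LT}$. Starting from $x-\varepsilon$ and taking limits gives $w(x+)\leq0$. Consequently,
\[
 \chi(x+)=\chi(x-)+\rho_Lw(x+)+\mu\{V_H(x+)-V_H(x-)\}<0.
\]
Here all three terms are nonpositive. The last two cannot both vanish, since $w(x-)=0$ and $V$ jumps. Equation~\eqref{eq:w} now gives $w_i<0$ just right of $x$. This contradicts \eqref{eq:noshirk}, so $f(x-)\leq0$.

If $f(x+)<0$, run the argument from right to left, exchanging the actions zero and one. All nearby drifts are negative, \eqref{eq:time} still holds, and $a_i=1$ is excluded just left and just right of $x$. The corresponding steps give, in order,
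\[
 w(x+)=0,\qquad \chi(x+)\geq0,\qquad w(x-)\geq0,\qquad \chi(x-)>0.
\]
The last two use that $\mu V^n_H$ increases in the direction of travel. They imply $a_i=1$ just left of $x$, a contradiction.
\end{proof}

\subsection{From time measures to an equilibrium}

At an interior jump, $f(x-)$ and $f(x+)$ cannot both vanish, by \eqref{eq:comparison}. Redefine $V(x)=V(x-)$ if $f(x-)=0$, and $V(x)=V(x+)$ otherwise. The function $V$ remains nondecreasing, and every interior $(x,V(x))$ is a limit pair. Write $f(x)=f(x,V(x))$.

Let $U^+$ and $U^-$ be the sets of interior continuity points with $f>0$ and $f<0$. Lemma~\ref{lem:delay} and our convention give the following facts.
\begin{enumerate}[label=(\alph*)]
\item Both sets are open. Every other interior point either has $f=0$ or is the left endpoint of a component of $U^+$, with $f(x)>0$ and $V(x)=V(x+)$.
\item If the right endpoint $b$ of a component of $U^+$ is interior, then $V(b)=V(b-)$ and $f(b)=0$.
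\item If the left endpoint $b$ of a component of $U^-$ is interior, then $V(b)=V(b+)$ and $f(b)=0$.
\end{enumerate}

\emph{Rest points.} Where $f(x)=0$, put $\phi_t(x)=x$ and let $\alpha(x)$ solve $d(x,\alpha(x))=0$. This is a best reply by Lemma~\ref{lem:passage}. Equation~\eqref{eq:ode} holds because $F=0$.

\emph{Moving points.} Consider a component of $U^+$. On its compact subintervals, $V$ is continuous and $V^n\to V$ uniformly. By \eqref{eq:step}, the measures $\tau^n$ that place mass $\tau_i$ at $x_i$ converge vaguely to the atomless measure
\[
 d\tau=\frac{d(V_H+V_L)}{f}.
\]
The measures placing mass $a_i\tau_i$ at $x_i$ are dominated by $\tau^n$. A subsequential limit has the form $\alpha\,d\tau$, with $\alpha$ Borel and $0\leq\alpha\leq1$. Passing to the limit in \eqref{eq:step} gives
\begin{equation}\label{eq:measures}
 dV_\theta=F_\theta(x,V(x))\,d\tau,\qquad dx=d(x,\alpha(x))\,d\tau.
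\end{equation}
On compact subsets of the open sets $\{\lambda D>c\}$ and $\{\lambda D<c\}$, the grid actions are eventually one and zero, respectively. After modification on a $\tau$-null set, $\alpha$ is therefore a best reply throughout the component.

By \eqref{eq:measures}, $\tau$ gives positive mass to every subinterval. Define $\phi_t(x)$ by
\[
 \tau([x,\phi_t(x)])=t
\]
until the right endpoint is reached, and keep the path there afterwards. A left endpoint with $f>0$ is treated in the same way, with any best reply assigned to it; $\tau$ is finite near such a point. Changing variables in \eqref{eq:measures} proves the integral equation in \eqref{eq:flow} and equation~\eqref{eq:ode}. Fact (b) ensures that values remain continuous if the path comes to rest.

On a component of $U^-$, use $d\tau=d(V_H+V_L)/|f|$, move to the left, and apply (c). No interior path reaches zero or one in finite time, because $-Kx\leq d(x,a)\leq K(1-x)$. There are countably many components, so $\alpha$ and $\phi$ are Borel. Additivity of $\tau$ gives $\phi_{t+s}=\phi_t\circ\phi_s$. Signals map $(0,1)$ into itself. Hence \eqref{eq:bellman} and obedience hold at every interior reputation.

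\emph{Endpoints.} At zero, set $\alpha(0)=0$, $\phi_t(0)=0$ and $V(0)=(0,0)$. These satisfy \eqref{eq:bellman}, and shirking is optimal.

Suppose that paths starting near one could remain arbitrarily near one for arbitrarily long. Since $J_\theta(1-)=\mu_\theta V_\theta(1-)$, equation~\eqref{eq:bellman} would give
\[
 (r+\lambda)V_\theta(1-)=1+\max\{\lambda V_L(1-),\lambda V_H(1-)-c\}
\]
for both qualities. Then $D(1-)=0$, so $\alpha=0$ near one. The speed there would be close to $-\lambda$, a contradiction.

Thus one is the right endpoint of a component of $U^-$, and $\tau$ is finite near it. Set $V(1)=V(1-)$, choose any best reply $\alpha(1)$, and define the path from one using $\tau$. It leaves immediately and satisfies \eqref{eq:flow} and \eqref{eq:ode}. The assessment is now a Markov equilibrium on $[0,1]$ with nondecreasing values. This proves Theorem~\ref{thm:exist}.\qed

\end{document}
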